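\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\calP}{\mathcal P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}

\title{Optimal Approximation for Weighted Correlation Clustering\\ with Higher-Order Constraints via Local Posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
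\maketitle

\begin{abstract}
Cao and Xu recently showed that two is the approximation threshold for unweighted correlation clustering with pairwise constraints, assuming the Unique Games Conjecture. We determine the threshold for constraints of every higher order, and show that bounded weights do not change it. In our setting, positive pairs have weights in $[1,c]$, negative pairs have weights at least one, and must-links are allowed. Any set of at most $r$ vertices may be penalized for sharing a cluster, or forbidden to share one.

For every $r\ge3$ we give a randomized $(r+\varepsilon)$-approximation running in time $n^{(2c)^{O(1)}}$. The same guarantee holds for $r=2$ when all penalties are hard constraints. In particular, weighted cluster deletion has a $(2+\varepsilon)$-approximation for every fixed $c$, improving on $3+2\ln c$. For $r=2$ with finite penalties we obtain $1+\sqrt3+\varepsilon$. Under the Unique Games Conjecture the factor $r$ is optimal, and the randomized Exponential Time Hypothesis then makes an exponential dependence on a power of $c$ necessary.

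The algorithm thresholds conditional probabilities in a Sherali--Adams solution. Its main ingredient is a way of conditioning separately for each candidate cluster so that clusters competing for a vertex nearly agree on its conditional distribution.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \emph{rank} $r$ and \emph{weight bound} $c\ge1$ consists of a complete signed graph $(V,E^+,E^-)$ on $n$ vertices, a set of must-link pairs, and two kinds of costs. Each pair $uv$ has a separation cost $p_{uv}$, which lies in $[1,c]$ for $uv\in E^+$ and is zero for $uv\in E^-$. Each set $H\subseteq V$ with $2\le|H|\le r$ has a \emph{penalty} $q_H\in[0,\infty]$, subject only to $q_{uv}\ge1$ for $uv\in E^-$. A partition $\calP$ of $V$ has cost
\[
 \cost(\calP)=\sum_{uv}p_{uv}\ind[\calP\text{ separates }u,v]
 +\sum_H q_H\ind[H\text{ lies in one cluster of }\calP].
\]
It is \emph{feasible} if it has finite cost and separates no must-link. Write $\OPT$ for the minimum cost of a feasible partition. An infinite penalty forbids a set, and an instance is \emph{hard} if every penalty is $0$ or $\infty$.

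Constrained correlation clustering has $r=2$ and $c=1$, with cannot-links as forbidden pairs. Weighted cluster deletion is a hard instance of rank two. Higher ranks express requirements such as ``no cluster contains $r$ vertices of one color'' or ``no cluster induces a given $r$-vertex pattern.''

For unweighted constrained correlation clustering, the factor three of van Zuylen and Williamson~\cite{vzw} was lowered below $16/7$ by Azizeddin et al.~\cite{akv}, and then to $2+\varepsilon$ by Cao and Xu~\cite{cx}. Their Repulsion step charges pairs to one another inside triangles, which is sensitive to weights. They ask whether $2+\varepsilon$ is attainable with weights in $\{1,c\}$. For rank two without must-links, Jafarov et al.~\cite{jkmm} obtained the ratio $3+2\ln c$ and showed that the metric linear program (LP) has integrality gap $\Omega(\log c)$. We remove the dependence of the ratio on $c$ and handle every rank.

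\begin{theorem}\label{thm:main}
Fix $r\ge2$ and $\varepsilon>0$. There is a randomized algorithm that, given a feasible instance $I$ of rank $r$ and weight bound $c$, outputs a feasible partition of expected cost at most $(a+\varepsilon)\OPT$, where
\[
 a=\begin{cases}r,&\text{if $r\ge3$ or $I$ is hard},\\ 1+\sqrt3,&\text{otherwise}.\end{cases}
\]
The running time is $n^{(2c)^{O(1)}}\operatorname{poly}(|I|)$, with constants depending only on $r$ and $\varepsilon$.
\end{theorem}

\begin{corollary}\label{cor:deletion}
For all fixed $c$ and $\varepsilon>0$, cluster deletion with edge weights in $[1,c]$ has a randomized polynomial-time $(2+\varepsilon)$-approximation, even with must-links and additional cannot-links.
\end{corollary}

The time is quasi-polynomial for polylogarithmic $c$, and subexponential for $c=n^{o(1)}$. Both the factor $r$ and the form of the running time are best possible, under the Unique Games Conjecture (UGC)\footnote{A proof of the UGC is announced in~\cite{openai}. We keep it as an explicit assumption.} and the randomized Exponential Time Hypothesis (ETH).

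\begin{theorem}\label{thm:hard}
Assume the UGC.
\begin{enumerate}[(i)]
\item For all $r\ge2$ and $\varepsilon>0$, it is NP-hard to approximate hard instances of rank $r$ with $c=1$ within $r-\varepsilon$.
\item For every constant $A\ge1$ there is $\gamma>0$ such that, unless the randomized ETH fails, no $A$-approximation for hard instances of rank two runs in time $n^{O(c^\gamma)}$.
\end{enumerate}
\end{theorem}

One case remains open. For rank two with finite penalties, our bounds are $2$ and $1+\sqrt3<2.74$. Thus we answer the question of Cao and Xu when negative pairs are cannot-links, but not in full.

\paragraph{Our techniques.}
For hypergraph vertex cover, factor $r$ comes from discarding every vertex whose fractional value is at least $1/r$~\cite{hochbaum}. We apply a randomized version of this rule inside each candidate cluster. The relevant value is a \emph{posterior}: the probability that a vertex belongs to the cluster, after conditioning a Sherali--Adams solution on a few other vertices. Overlaps between candidates are resolved in random order, as in the rounding of Kleinberg and Tardos~\cite{kt}.

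The first step can lose a factor $r$ and the second a factor two. We show that together they lose only $r$, provided all clusters competing for a vertex use the same posterior for it. This cannot be arranged by one common conditioning, because a cluster may compete with unboundedly many others. We instead construct conditionings of bounded size that agree approximately. This is possible because only pairs at LP distance below $1/2$ need a guarantee on separation, and such pairs have tightly overlapping neighborhoods.

The resulting analysis treats each pair and each penalized set on its own. The weights enter only through error terms, and so affect only the running time.

\paragraph{Related work.}
Sherali--Adams relaxations were brought to correlation clustering by Cohen-Addad et al.~\cite{cln}. Preclustering, and rounding by sampled sets, were developed in~\cite{clln,cao24}. Variance reduction by conditioning is due to Barak et al.~\cite{brs} and Raghavendra and Tan~\cite{rt}. We use all of these ideas. Our cores adapt the trimming procedures of~\cite{cao24,cx}, together with the packing argument of Bar-Yehuda and Even~\cite{be}.

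Factor-two hardness for cluster deletion and for cannot-links was found independently in~\cite{adriaens,akv,cxhard}. Theorem~\ref{thm:hard}(i) is a direct extension of the reduction of Cao and Xu. Without constraints, the unweighted problem now has a ratio below $4/3$~\cite{ak}, and pseudometric weights admit $2+\varepsilon$~\cite{fll}. With unrestricted weights the problem is equivalent to multicut, for which $O(\log n)$ is known~\cite{defi}. Higher-order terms were used for image segmentation by Kim et al.~\cite{kim}. Their model also rewards keeping larger sets together, which ours does not.

\section{Overview of techniques and main ideas}\label{sec:overview}

Fix $\delta\in(0,1/2]$, sufficiently small in terms of $r$ and $\varepsilon$. With $a$ as in Theorem~\ref{thm:main}, put
\begin{equation}\label{eq:parameters}
\begin{gathered}
 \alpha=\frac{a}{1-\delta},\qquad \theta=\frac{\delta}{100c},\qquad
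 \Gamma=\frac{100rc^3}{\theta^2},\qquad
 K=\Big\lceil\frac{4c\Gamma}{\delta}\Big\rceil,\qquad
 \Lambda=\Big\lceil\frac{4K^2}{\delta}\Big\rceil,\\
 \rho=\Big\lceil\Big(\frac{24cK\Lambda\Gamma}{\delta}\Big)^2\Big\rceil,\qquad
 b=\Big\lceil\frac{12(\rho\Lambda)^2\Gamma}{\delta}\Big\rceil,\qquad
 j_0=\Big\lceil\Big(\frac{23a^2}{\delta^2}\Big)^2\Big\rceil .
\end{gathered}
\end{equation}
All of these are polynomial in $c$, and $j_0$ does not depend on $c$.

\subsection{Cores and labels}

Conditioning leaves small additive errors. These are too expensive on a large near-clique, whose internal weight may far exceed $\OPT$. Earlier algorithms find near-cliques that every optimum keeps whole. With higher-order constraints we do not know how to do so, since the few vertices expelled by an optimum form an unknown hitting set.

We settle for \emph{cores} that every optimum keeps \emph{almost} whole. Each core is a label, and its vertices either take that label or become singletons. Pairs inside a core are then rounded with no additive error. The other clusters are also named by labels, each of which is available to a limited set of vertices.

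\subsection{Why the posteriors must agree}

Consider a hard instance of rank two. A candidate with label $R$ includes a vertex of posterior $z$ with probability about $(2z-1)_+$. Suppose that $u$ always has label $R$, and that $v$ does too except on an event of small probability $\eta$. On that event $v$ has label $R$ or $R'$ with equal probability. The LP distance of $uv$ is $\eta/2$.

If both labels know only whether the event occurred, then $R$ omits $v$ at rate $\eta$ and $R'$ never takes it. The ratio is two. If $R'$ additionally knows the label of $v$, it takes $v$ at rate $\eta/2$, and the ratio becomes three. Extra information held by just one competitor is therefore harmful.

\subsection{Making them agree}

We give each vertex $v$ a sequence $\calF_v^0,\calF_v^1,\ldots$ of increasingly detailed observations, and each label $R$ an observation $\calG_R^j$. Whenever $R$ may take $v$, the information in $\calG_R^j$ lies between that in $\calF_v^j$ and $\calF_v^{j+2}$. The posteriors of $v$ form a bounded martingale in $j$. For a random $j$, all observations in this range give nearly the same posterior.

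It may seem that $\calG_R^j$ must be large, since it contains the observations of every vertex that $R$ may take. However, $v$ starts its observation only at sampled vertices within LP distance $(1-\delta)/2$. Any two of those share a cluster with probability at least $\delta$, and only boundedly many sampled vertices are that close to a given one. Once $R$ contains one starting point of $v$, it can afford to observe all the others.

\begin{figure}[ht]
\centering
\begin{minipage}{.88\linewidth}
\hrule\medskip\small
\begin{enumerate}[nosep]
\item contract the must-links, find the cores, and list the labels;
\item solve the Sherali--Adams relaxation of the labeling problem;
\item sample seeds, probes, and a depth $j$;
\item compute the posteriors for every label $R$ and every outcome of $\calG_R^j$;
\item threshold the posteriors to obtain candidates, and process these in random order;
\item undo the contraction and return the partition.
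\end{enumerate}
\medskip\hrule
\end{minipage}
\caption{The algorithm of Theorem~\ref{thm:main}.}\label{fig:outline}
\end{figure}

\paragraph{Organization.}
Section~\ref{sec:pre} constructs cores and labels. Section~\ref{sec:lp} defines the relaxation and the observations. Section~\ref{sec:round} analyzes the rounding and proves Theorem~\ref{thm:main}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preclustering and labels}\label{sec:pre}

Contract each must-link component to a vertex $v$ whose \emph{mass} $m_v$ is its size. Add up the costs of pairs, and of sets, that have the same image. Penalties inside a component contribute a finite nonnegative constant, and removing it preserves every approximation guarantee. From now on $V$ and $\OPT$ refer to the contracted instance. It has total mass $n$, has no must-links, and satisfies
\begin{equation}\label{eq:model}
 p_{uv}\le c\,m_um_v,\qquad p_{uv}+q_{uv}\ge m_um_v .
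\end{equation}
It is hard if the input was. We write $m(S)$, $p(S,T)$, and $p(v,S)$ for the evident sums, omitting $v$ from $S$ in the last.

Splitting a cluster never increases a penalty. Hence, if $C$ is a cluster of an optimal partition and $S\subseteq C$, then $p(S,C\setminus S)$ is at least the total penalty of the pairs between $S$ and $C\setminus S$. By~\eqref{eq:model},
\begin{equation}\label{eq:split}
 p(S,C\setminus S)\ge\tfrac12\,m(S)\,m(C\setminus S).
\end{equation}

Put $\bar p_{uv}=\min\{p_{uv},m_um_v\}$ and $\bar q_{uv}=m_um_v-\bar p_{uv}$. Then $\bar p_{uv}\le p_{uv}\le c\bar p_{uv}$ and $\bar q_{uv}\le q_{uv}$. The \emph{degree} of $v$ is $d(v)=m_v+p(v,V)/m_v$.

\subsection{Finding the cores}

Given disjoint sets called cores, let $F$ be the set of remaining vertices, which we call \emph{free}. The error budget is
\[
 B=\sum_{uv\text{ not inside a core}}p_{uv}+\sum_{v\in F}m_vd(v).
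\]

\begin{lemma}\label{lem:cores}
In polynomial time one can find disjoint cores with $B\le\Gamma\OPT$. Each core $Q$ has a scale $M=M_Q$ such that $0.99M\le m(Q)\le M$ and
\begin{equation}\label{eq:core}
 \sum_{H\subseteq Q}q_H\le\frac{\theta M^2}2,\qquad
 \bar q(v,Q)\le\theta Mm_v,\qquad
 p(v,V\setminus Q)\le2\theta Mm_v\qquad(v\in Q).
\end{equation}
\end{lemma}
\begin{proof}
Consider the instance with separation costs $\bar p$, pair penalties $\bar q$, and no other penalties. Its optimum is at most $\OPT$. Replace each $v$ by a positive clique of $m_v$ copies, and divide the costs evenly among pairs of copies. The two costs of each pair now sum to one, so the deterministic $3$-approximation for probability weights applies~\cite{vzw}. Placing each $v$ in the cluster of a random copy does not increase the expected cost, and conditional expectations derandomize this step. We obtain a partition $\mathcal X$ of $V$ with $(\bar p,\bar q)$-cost at most $3\OPT$.

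Fix $X\in\mathcal X$, and let $M=m(X)$. Put $e(v)=\bar q(v,X)+p(v,V\setminus X)$ for $v\in X$, and let $e(X)$ be the sum of these values. Let $X_0=\{v\in X:e(v)\le\theta Mm_v\}$. Greedily find a maximal vector $(f_H)_{H\subseteq X_0}$ subject to
\[
 0\le f_H\le q_H,\qquad \sum_{H\ni v}f_H\le\theta Mm_v\quad(v\in X_0).
\]
Let $X_1$ consist of the vertices of $X_0$ whose constraint is not tight. If $m(X\setminus X_1)\le\theta M/c$, make $X_1$ a core of scale $M$. Otherwise all of $X$ is free.

By maximality, $f_H=q_H$ for every $H\subseteq X_1$. Summing the vertex constraints gives the first bound in~\eqref{eq:core}. The second follows from $X_1\subseteq X_0$. For the third, use $p(v,V\setminus X_1)\le e(v)+cm_vm(X\setminus X_1)$.

To bound $B$, fix an optimal partition. Let $o(X)$ be its cost on pairs and sets inside $X$, and put $\Delta(X)=e(X)+o(X)$. Then $\sum_X\Delta(X)\le6c\OPT+\OPT\le7c\OPT$. Let $C$ be the optimal cluster with the most mass in $X$. Over the separated pairs in $X$, the products $m_um_v$ sum to at least $M\,m(X\setminus C)/2$. Since $m_um_v\le p_{uv}+\bar q_{uv}$, we get $M\,m(X\setminus C)\le2o(X)+e(X)$. Every $H\subseteq X_0$ lies in $C$ or meets $X\setminus C$, so
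\[
 \sum_Hf_H\le o(X)+\theta M\,m(X\setminus C)\le2\Delta(X).
\]
Consequently
\[
 \theta M\,m(X\setminus X_1)\le e(X)+r\sum_Hf_H\le3r\Delta(X).
\]
If $X_1$ is rejected, this gives $M^2\le3rc\Delta(X)/\theta^2$. In either case $M\,m(X\cap F)\le3rc\Delta(X)/\theta^2$. Hence
\[
 \Phi:=\sum_Xm(X)\,m(X\cap F)\le21rc^2\theta^{-2}\OPT .
\]
The first sum in $B$ is at most $3c\OPT+c\Phi$. The second is at most $\Phi$ plus twice the first. Thus $B\le9c\OPT+4c\Phi\le\Gamma\OPT$.
\end{proof}

\begin{lemma}\label{lem:main-cluster}
In an optimal partition, every core $Q$ of scale $M$ has a \emph{main cluster} $C$ with
\[
 m(Q\setminus C)\le7\theta M,\qquad m(C\setminus Q)\le4\theta M,\qquad
 p(w,Q)\ge Mm_w/4\quad(w\in C\setminus Q).
\]
Distinct cores have distinct main clusters.
\end{lemma}
\begin{proof}
Let $C$ be the cluster with the most mass in $Q$, and put $S=Q\cap C$. The separated pairs inside $Q$ cost at least $m(Q)m(Q\setminus C)/2-\theta M^2/2$. Making $Q$ a cluster of its own saves this amount. By~\eqref{eq:core}, it adds at most $\theta M^2/2+2\theta M^2$. Optimality gives $m(Q\setminus C)\le7\theta M$, and so $m(S)\ge0.9M$.

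By~\eqref{eq:split} and~\eqref{eq:core}, $m(S)m(C\setminus Q)/2\le2\theta M\,m(S)$, which is the second bound. For $w\in C\setminus Q$, inequality~\eqref{eq:split} gives $p(w,C)\ge0.45Mm_w$, whereas $p(w,C\setminus Q)\le4c\theta Mm_w\le0.04Mm_w$. This proves the third. Two cores of scales $M,M'$ with the same main cluster would satisfy both $0.9M'\le4\theta M$ and $0.9M\le4\theta M'$, which is impossible.
\end{proof}

\subsection{Naming the clusters}

For each core $Q$, introduce a dummy vertex $s_Q$, its \emph{anchor}, which carries no costs. A \emph{site} is an anchor or a free vertex. Put $\sigma_v=m_v/d(v)$ for free vertices, $\sigma_v=1$ for anchors, and $\sigma_v=0$ for core vertices.

\begin{definition}[Labels]
There are two kinds of labels $R$, each with a domain $A(R)$.
\begin{enumerate}[(i)]
\item Every core $Q$ is a label. Its domain consists of $Q$, the anchor $s_Q$, and all free $w$ with $p(w,Q)\ge M_Qm_w/4$ and $d(w)\le KM_Q$.
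\item Let $t\in\{1,\ldots,n\}$, and let $P$ be a nonempty set of at most $K$ free vertices with degrees in $[t/2,Kt]$. Then $(t,P)$ is a label. Its domain consists of the free $v$ with $d(v)\in[t/2,Kt]$ such that $v\in P$ or $p_{vs}>m_vm_s/2$ for some $s\in P$.
\end{enumerate}
A \emph{labeling} $\ell$ gives each vertex $v$ either the symbol $\bot$ or a label whose domain contains $v$, with $\ell(s_Q)=Q$. Vertices with a common label form a cluster, and vertices assigned $\bot$ are singletons. The symbol $\bot$ is not a label, and we set $A(\bot)=\varnothing$.
\end{definition}

There are $n^{O(K)}$ labels. A vertex of a core $Q$ receives $Q$ or $\bot$.

\begin{lemma}\label{lem:labels}
Every label satisfies $\sigma(A(R))\le4K^2$. Any two distinct free vertices $u,v$ in a common domain satisfy
\begin{equation}\label{eq:weight}
 p_{uv}\le4cK\,m_vd(v)\,\sigma_u .
\end{equation}
Some labeling has cost at most $(1+2\delta)\OPT$.
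\end{lemma}
\begin{proof}
The free vertices of $A(Q)$ have total mass at most $4p(Q,V\setminus Q)/M_Q\le8\theta M_Q$ and degrees at least $M_Q/4$. Thus $\sigma(A(Q))\le2$. For a label $(t,P)$, each $s\in P$ accounts for mass at most $2d(s)\le2Kt$, and all degrees are at least $t/2$. This gives $4K^2$. In either kind of domain, degrees of free vertices differ by a factor at most $4K$. So $m_u\le4K\sigma_ud(v)$, and~\eqref{eq:weight} follows from~\eqref{eq:model}.

Take an optimal partition. We make vertices singletons in three steps.

First, isolate each core vertex $v\in Q$ outside the main cluster $C$ of $Q$. This costs at most $p(v,Q\setminus C)+p(v,V\setminus Q)\le9c\theta M_Qm_v$. The optimum already pays $p(v,Q\cap C)\ge0.89M_Qm_v$, on pairs that are distinct for distinct $v$. The total increase is at most $11c\theta\OPT\le\delta\OPT$.

For each optimal cluster $C$, put $t=M_Q$ if $C$ is the main cluster of $Q$, and $t=m(C)$ otherwise. Second, isolate each free $v\in C$ with $d(v)>Kt$. Since $m(C)\le2t$, this costs at most $2cm_vd(v)/K$. What remains of a main cluster now lies in the domain of its core.

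Third, let $C$ be any other optimal cluster, and suppose its remaining part $C'$ is nonempty. All vertices $v\in C'$ are free, and~\eqref{eq:split} gives $d(v)\ge t/2$. Form $P$ from $K$ independent samples from $C'$, chosen proportionally to mass. Give the label $(t,P)$ to the vertices of $C'$ in its domain, and isolate the rest. Let $\mu_vt$ be the mass of $\{v\}\cup\{u\in C':p_{uv}>m_um_v/2\}$. Then $v$ is isolated with probability at most $e^{-K\mu_v}$. Pairs with $p_{uv}\le m_um_v/2$ have $q_{uv}\ge p_{uv}$, so isolating $v$ costs at most $cm_v\mu_vt$. The expected cost is at most $cm_vt/K\le2cm_vd(v)/K$.

Distinct clusters receive distinct labels. The last two steps cost at most $4cB/K\le\delta\OPT$ in expectation.
\end{proof}

\section{The relaxation and local conditioning}\label{sec:lp}

\subsection{The LP and its neighborhoods}

We use the Sherali--Adams relaxation~\cite{sa} of level
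\[
 D=4(\rho+1)(2b+2\Lambda+1)^{4j_0+1}+r .
\]
For every set of at most $D$ vertices, anchors included, it has a probability distribution on the labelings of that set. These distributions agree on intersections. Let $y_H$ be the probability that all of $H$ has a common label, and let $x_{uv}=1-y_{uv}$. In particular, $y_{vv}=\Prob[\ell(v)\ne\bot]$. We require $y_H=0$ whenever $q_H=\infty$, and minimize
\[
 L=\sum_{uv}p_{uv}x_{uv}+\sum_{H:\,q_H<\infty}q_Hy_H .
\]
The LP has size $n^{O(KD)}$. Fix an optimal solution. By Lemma~\ref{lem:labels}, $L\le(1+2\delta)\OPT$.

Call a pair $uv$ \emph{short} if $y_{uv}\ge(1+\delta)/2$. For a site $v$, define
\[
 N(v)=\{\text{sites }u:y_{uv}\ge(1+\delta)/2\},\qquad
 Y(v)=\{\text{sites }u:y_{uv}\ge\delta\}.
\]

\begin{lemma}\label{lem:neighborhoods}
For every site $v$, we have $\sigma(N(v))\le\sigma(Y(v))\le\Lambda$. If $s\in N(v)$, then $N(v)\subseteq Y(s)$.
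\end{lemma}
\begin{proof}
We have $\sum_u\sigma_uy_{uv}\le\sum_R\Prob[\ell(v)=R]\,\sigma(A(R))\le4K^2$, which gives the first claim. For $u,s\in N(v)$, the local distribution on $u,s,v$ gives $y_{us}\ge y_{uv}+y_{sv}-1\ge\delta$.
\end{proof}

\subsection{Explorations}

An \emph{exploration} is a decision tree that queries values of $\ell$. If it makes at most $D$ queries, the LP assigns a probability to each outcome, namely that of the corresponding partial labeling. These probabilities sum to one. If several explorations together make at most $D$ queries, running them in succession defines a joint distribution. This distribution does not depend on the order, so it has the correct marginals.

Each computation below involves, for one label at a time, at most four of the explorations defined next and at most $r$ further queries. It therefore takes place in an ordinary probability space. We never need a distribution on complete labelings.

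For explorations $\calT,\calT'$, we say that $\calT\subseteq\calT'$ on an event $E$ if, for every labeling in $E$, all vertices queried by $\calT$ are queried by $\calT'$. On $E$, the outcome of $\calT'$ then determines that of $\calT$.

Make the following independent random choices, which we call the \emph{setup}.
\begin{enumerate}[(i)]
\item Put each free vertex $u$ into the set $\calS$ of \emph{seeds} with probability $\min\{1,\rho\sigma_u\}$.
\item For each site $s$ with $Y(s)\cap F\ne\varnothing$, draw $\rho$ \emph{probes} from $Y(s)\cap F$, proportionally to $\sigma$.
\item Choose $k$ uniformly from $\{0,\ldots,\rho-1\}$ and $j$ uniformly from $\{0,4,\ldots,4(j_0-1)\}$.
\end{enumerate}
A set $U$ is \emph{crowded} if it contains more than $b$ seeds. Let $[U]$ consist of the anchors in $U$ and, unless $U$ is crowded, the seeds in $U$.

For a site $s$, the exploration $\Pi_0(s)$ queries $s$ and its first $k$ probes, if it has any. The exploration $\Pi_{i+1}(s)$ runs $\Pi_0(s)$ and then runs $\Pi_i(s')$ for every
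\[
 s'\in[Y(s)]\cup[A(\ell(s))].
\]
By induction, increasing $i$ or $k$ only adds queries. The \emph{witnesses} of $v\in V$ are $W(v)=[N(v)]$ if $v$ is free, and $W(v)=\{s_Q\}$ if $v\in Q$. Define
\[
 \calF_v^i:\ \text{run $\Pi_i(s)$ for all }s\in W(v);\qquad
 \calG_R^i:\ \text{run $\Pi_{i+1}(s)$ for all }s\in[A(R)].
\]
Each bracketed set has at most $b+\Lambda$ elements, and we use $\Pi_i$ only for $i\le4j_0$. So each of these explorations makes at most $(D-r)/4$ queries.

A label $R$ is \emph{visible} to $v$ if some $s\in W(v)\cap[A(R)]$ satisfies $\ell(s)=R$ and $W(v)\subseteq[Y(s)]$. To a vertex of a core $Q$, the label $Q$ is always visible and no other label is.

\begin{lemma}[Nesting]\label{lem:nest}
The event that $R$ is visible to $v$ is determined by $\calF_v^0$, and also by $\calG_R^i$. On this event,
\[
 \calF_v^i\subseteq\calG_R^i\subseteq\calF_v^{i+2}.
\]
\end{lemma}
\begin{proof}
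The event depends only on the values of $\ell$ on $W(v)\cap[A(R)]$, which both explorations query. Let $s$ be as in the definition of visibility. Then
\[
 \calF_v^i\subseteq\Pi_{i+1}(s)\subseteq\calG_R^i\subseteq\Pi_{i+2}(s)\subseteq\calF_v^{i+2}.
\]
The four inclusions use, in order, $W(v)\subseteq[Y(s)]$, $s\in[A(R)]$, $\ell(s)=R$, and $s\in W(v)$.
\end{proof}

Let $\chi_v$ be the random vector, indexed by labels, with $\chi_v(R)=1$ if $\ell(v)=R$ and $R$ is visible to $v$, and $\chi_v(R)=0$ otherwise. For a fixed setup, define
\[
 Z_v^i=\E[\chi_v\mid\calF_v^i],\qquad
 \nu_v^i=\E\|\chi_v-Z_v^i\|_2^2=\E\sum_RZ_v^i(R)\bigl(1-Z_v^i(R)\bigr).
\]
The vector $Z_v^i$ is supported on the labels visible to $v$, and its entries sum to at most one. Orthogonality of martingale increments gives
\begin{equation}\label{eq:martingale}
 \E\|Z_v^{i'}-Z_v^i\|_2^2=\nu_v^i-\nu_v^{i'}\qquad(i\le i').
\end{equation}

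\subsection{Sampling error}

Let $\mathcal O$ be the set of ordered pairs $(v,u)$ of distinct vertices of $V$ that are short and not inside a core. Each such pair has a free endpoint. Define
\[
 \lambda_{v,u}=\Prob[\ell(u)=\ell(v)\ne\bot,\text{ and this label is not visible to }v].
\]
If $u$ and $v$ are both free, also define
\[
 \gamma^i_{v,u}=\E\bigl\|\E[\chi_v\mid\calF_v^i,\ell(u)]-Z_v^i\bigr\|_2^2 ,
\]
and otherwise put $\gamma^i_{v,u}=0$. The first quantity measures the loss from ignoring invisible labels. The second measures the dependence remaining between $u$ and $v$. Both depend on the setup, and we write $\E_{\mathrm s}$ for expectation over it.

\begin{lemma}\label{lem:errors}
For every fixed $i\le4j_0$,
\[
 \E_{\mathrm s}\sum_{\mathcal O}p_{uv}\lambda_{v,u}\le\Big(\frac{6(\rho\Lambda)^2}b+\frac{4cK}\rho\Big)B,\qquad
 \E_{\mathrm s}\sum_{\mathcal O}p_{uv}\sqrt{\gamma^i_{v,u}}\le\frac{4cK\Lambda}{\sqrt\rho}B .
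\]
\end{lemma}
\begin{proof}
Both terms vanish when $v$ is in a core, so let $v$ be free.

\emph{Invisible labels.} By Lemma~\ref{lem:neighborhoods}, the label $R=\ell(v)$ is visible to $v$ unless one of the following holds:
\begin{enumerate}[(a),nosep]
\item $N(v)$ is crowded;
\item $A(R)$ is crowded;
\item $Y(s)$ is crowded for some seed or anchor $s\in N(v)$;
\item $N(v)$ is not crowded, and none of its seeds or anchors has label $R$.
\end{enumerate}
By Markov's inequality, (a) has probability at most $\rho\Lambda/b$. So does (b), because the distribution of $\ell(v)$ does not depend on the setup. For (c), sum over $s\in N(v)$ the probability that $s$ is a seed or anchor and $Y(s)\setminus\{s\}$ has at least $b$ seeds. The result is at most $(\rho\Lambda)^2/b$. Since $\sum_{\mathcal O}p_{uv}\le2B$, these three cases contribute at most $6(\rho\Lambda)^2B/b$.

If $u$ lies in a core $Q$, then $s_Q\in N(v)$ and the common label is $Q$, so (d) does not occur. For free $u$, let $\psi_u$ be the probability that $\ell(u)=\ell(v)\ne\bot$ and no seed of $N(v)\setminus\{u\}$ has this label. Set $\psi_u=0$ if there are more than $b$ such seeds. The contribution of (d) to $\lambda_{v,u}$ is zero if $\rho\sigma_u\ge1$, and at most $\psi_u$ otherwise. The value $\psi_u$ is independent of whether $u$ is a seed. Summing over free $u\in N(v)\setminus\{v\}$,
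\[
 \sum_{u:\,\rho\sigma_u<1}\rho\sigma_u\,\E_{\mathrm s}\psi_u\le\E_{\mathrm s}\sum_{u\in\calS}\psi_u\le1 .
\]
The last inequality holds because the nonzero terms are probabilities of disjoint events on at most $b+2$ vertices: at most one seed is the only seed of $N(v)$ with the label of $v$. By~\eqref{eq:weight}, case (d) contributes at most $4cKB/\rho$.

\emph{Remaining dependence.} Fix the seeds. The vector $\chi_v$ does not depend on the probes or on $k$. If $W(v)$ is empty, then $\chi_v=0$. Otherwise fix $s\in W(v)$. Replacing $k$ by $k+1$ makes $\calF_v^i$ query the next probe of $s$, which is independent of all probes used so far. If that probe is $u$, then $\nu_v^i$ drops by at least $\gamma^i_{v,u}$. The drops over all values of $k$ sum to at most one. As $N(v)\subseteq Y(s)$ and $\sigma(Y(s))\le\Lambda$, we obtain
\[
 \E_{\mathrm s}\sum_{u:\,(v,u)\in\mathcal O}\sigma_u\gamma^i_{v,u}\le\Lambda/\rho .
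\]
Cauchy--Schwarz gives $\E_{\mathrm s}\sum_u\sigma_u\sqrt{\gamma^i_{v,u}}\le\Lambda/\sqrt\rho$. Apply~\eqref{eq:weight} and sum over $v$.
\end{proof}

\section{Rounding and the expected clustering cost}\label{sec:round}

The setup is fixed until Section~\ref{sec:completion}.

\subsection{Constructing the partition}

For $z\in[0,1]$, put
\[
 g(z)=\min\Big\{1,\frac{(az-a+1)_+}{1-\delta}\Big\},\qquad h(z)=\max\{g(z),\varphi(z)\}.
\]
For hard instances, $\varphi=0$ and $\beta=0$. For other instances,
\[
 \beta=\frac1a,\qquad \varphi(z)=\min\Big\{\beta,\frac{(2z-1)_+}{a-2}\Big\}.
\]
In the second case $a\ge1+\sqrt3$, which is equivalent to each of $1+1/a\le a/2$ and $2/(a-2)\le a$. Hence, in both cases,
\begin{equation}\label{eq:gh}
 1+\beta\le\frac a2,\qquad 1-g(z)+\bigl(\beta-h(z)\bigr)_+\le a(1-z).
\end{equation}
For the second inequality, note that $\varphi(z)=\beta$ and $g(z)\ge az-a+1$ when $z\ge1-1/a$. For smaller $z$, the function $\varphi$ is $a$-Lipschitz, so $\beta-\varphi(z)\le a(1-z)-1$. Both $g$ and $h$ are nondecreasing and $2a$-Lipschitz. They vanish on $[0,1/2]$ and equal one on $[1-\delta/a,1]$.

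The posterior that label $R$ uses for $v$ is
\[
 z_v(R)=\E[\chi_v(R)\mid\calG_R^j].
\]
A \emph{candidate} is a pair of sets $C\subseteq T\subseteq V$ with a nonnegative rate. For every label $R$, outcome $\omega$ of $\calG_R^j$, and threshold $\tau\in(0,1)$, create
\[
 C=\{v:g(z_v(R))>\tau\},\qquad T=\{v:h(z_v(R))>\tau\},
\]
with rate $\Prob[\omega]\,d\tau$. For fixed $R$ and $\omega$ there are at most $2n+1$ distinct such pairs, and we merge equal ones. For every $v\in V$, also create $(\varnothing,\{v\})$ with rate
\[
 \pi_v=\Big(\beta-\sum_R\E\,h(z_v(R))\Big)_+ .
\]

Order the candidates of positive rate by repeated sampling without replacement, proportionally to rate. When $(C,T)$ is processed, the unassigned vertices of $C$ form a new cluster, and the other unassigned vertices of $T$ become singletons. Vertices left at the end also become singletons.

A set $H$ with $|H|\ge2$ ends in one cluster exactly when the first candidate with $T\cap H\ne\varnothing$ has $H\subseteq C$. The sets $T\setminus C$ limit how long a rarely selected vertex remains available.

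\begin{lemma}\label{lem:penalties}
The output is feasible, and its expected total penalty is at most $\alpha\sum_{H:\,q_H<\infty}q_Hy_H$.
\end{lemma}
\begin{proof}
Since $|H|\le a$, the union bound gives
\[
 (1-\delta)\min_{v\in H}g(z_v(R))\le\Big(1-\sum_{v\in H}(1-z_v(R))\Big)_+
 \le\Prob[\ell(v)=R\text{ for all }v\in H\mid\calG_R^j].
\]
So the candidates with $H\subseteq C$ have total rate at most $y_H/(1-\delta)$. This is zero for forbidden sets, which proves feasibility and settles hard instances. For other instances, the candidates with $T\cap H\ne\varnothing$ have total rate at least $\beta=1/a$. Hence $H$ lies in one cluster with probability at most $\alpha y_H$.
\end{proof}

\subsection{The cost of a pair under a common conditioning}

For vectors $\xi,\eta$ indexed by labels, with entries in $[0,1]$, define
\begin{gather*}
 \pi(\xi)=\Big(\beta-\sum_Rh(\xi_R)\Big)_+,\qquad
 J(\xi,\eta)=\sum_R\min\{g(\xi_R),g(\eta_R)\},\\
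 U(\xi,\eta)=\sum_R\max\{h(\xi_R),h(\eta_R)\}+\pi(\xi)+\pi(\eta),\qquad
 \Psi=\max\{U,1\}-J .
\end{gather*}
By Lemma~\ref{lem:nest}, $z_v(R)=0$ unless $R$ is visible to $v$. The whole vector $z_v$ is therefore determined by $\calF_v^{j+2}$.

\begin{lemma}\label{lem:first}
The probability that $u$ and $v$ are separated is at most $\E\,\Psi(z_u,z_v)$.
\end{lemma}
\begin{proof}
The candidates with $u,v\in C$ have total rate $J_0=\E J(z_u,z_v)$. Those with $T\cap\{u,v\}\ne\varnothing$ have total rate $U_0\le\E U(z_u,z_v)$, because $\pi_w\le\E\pi(z_w)$ by convexity. The separation probability is $1-J_0/U_0$, or one if $U_0=0$. This is at most $U_0-J_0$ when $U_0\ge1$, and at most $1-J_0$ when $U_0\le1$. Finally, $\max\{U_0,1\}\le\E\max\{U(z_u,z_v),1\}$.
\end{proof}

Suppose now that the entries of $\xi$, and those of $\eta$, sum to at most one. Let $\xi^*,\eta^*$ be their largest entries. A \emph{majority label} is one whose entry exceeds $1/2$. Put
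\[
 \kappa(\xi,\eta)=\begin{cases}\min\{\xi^*,\eta^*\},&\text{if $\xi,\eta$ have the same majority label},\\
 \min\{1/2,\ 2-\xi^*-\eta^*\},&\text{otherwise}.\end{cases}
\]
The next lemma is where the factor $a$ arises.

\begin{lemma}\label{lem:state}
For such vectors, $\Psi(\xi,\eta)\le\alpha(1-\kappa(\xi,\eta))$. Moreover, $\kappa(\xi,\eta)\ge\langle\xi,\eta\rangle$, and $\kappa(\xi,\eta)\ge\min\{\xi_R,\eta_R\}$ for every label $R$.
\end{lemma}
\begin{proof}
Only majority labels contribute to the sums involving $g$ and $h$. In particular,
\[
 t(\xi):=\sum_Rh(\xi_R)+\pi(\xi)=\max\{g(\xi^*),\beta\}\le1 .
\]
Suppose the vectors have the same majority label, with $\xi^*\ge\eta^*$. Then $U=t(\xi)+\pi(\eta)$ and $J=g(\eta^*)$. By~\eqref{eq:gh},
\[
 \Psi\le1+\pi(\eta)-g(\eta^*)\le a(1-\eta^*).
\]
Both lower bounds on $\kappa=\eta^*$ are immediate.

Otherwise $J=0$, $U\le t(\xi)+t(\eta)$, and $a(1-\kappa)\ge a/2\ge1+\beta$. This proves the bound on $\Psi$ unless $t(\xi)$ and $t(\eta)$ both exceed $\beta$. If they do, then since $a\ge2$,
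\[
 U\le g(\xi^*)+g(\eta^*)\le\frac{a(\xi^*+\eta^*)-2a+2}{1-\delta}\le\alpha(\xi^*+\eta^*-1)\le\alpha(1-\kappa).
\]
If one vector has no majority label, then $\kappa=1/2$, and both lower bounds follow. If the majority labels differ, then
\[
 \langle\xi,\eta\rangle\le\xi^*(1-\eta^*)+\eta^*(1-\xi^*),\qquad
 \min\{\xi_R,\eta_R\}\le\max\{1-\xi^*,1-\eta^*\}.
\]
Both right sides are at most $1/2$ and at most $2-\xi^*-\eta^*$.
\end{proof}

\subsection{Passing to a common conditioning}

Define
\[
 \dist(\xi,\xi')=\sum_R\bigl(|g(\xi_R)-g(\xi'_R)|+|h(\xi_R)-h(\xi'_R)|\bigr).
\]
Replacing one argument $\xi$ of $\Psi$ by $\xi'$ changes $\Psi$ by at most $2\dist(\xi,\xi')$. Put
\[
 \zeta_v=\frac{23a^2}\delta\sqrt{\nu_v^0\,(\nu_v^j-\nu_v^{j+4})}.
\]

\begin{lemma}[Stability]\label{lem:stable}
For each label $R$, let $\calT_R$ be one of our explorations. Let $E_R$ be an event determined by $\calT_R$ and also by $\calF_v^{j+4}$, on which $\calF_v^j\subseteq\calT_R\subseteq\calF_v^{j+4}$. Set $\xi_R=\E[\chi_v(R)\mid\calT_R]$ on $E_R$, and $\xi_R=Z_v^j(R)$ elsewhere. Then $\E\dist(Z_v^j,\xi)\le\zeta_v$.
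\end{lemma}
\begin{proof}
On $E_R$, we have $\xi_R-Z_v^j(R)=\E[Z_v^{j+4}(R)-Z_v^j(R)\mid\calT_R]$. Jensen's inequality and~\eqref{eq:martingale} give
\[
 \E\|\xi-Z_v^j\|_2^2\le\nu_v^j-\nu_v^{j+4}.
\]
Suppose $g(z)\ne g(z')$ or $h(z)\ne h(z')$. Then $\max\{z,z'\}>1/2$ and $\min\{z,z'\}<1-\delta/a$. If $1/4\le z\le1-\delta/(2a)$, then $z(1-z)\ge\delta/(8a)$. For any other $z$, we have $|z-z'|\ge\delta/(2a)$. In both cases $z(1-z)+(z-z')^2\ge(\delta/(4a))^2$. So for all $z,z'\in[0,1]$,
\[
 |g(z)-g(z')|+|h(z)-h(z')|\le\frac{16a^2}\delta\,|z-z'|\sqrt{z(1-z)+(z-z')^2}.
\]
Apply this with $z=Z_v^j(R)$ and $z'=\xi_R$, sum over $R$, and use Cauchy--Schwarz. The terms under the root have total expectation at most $2\nu_v^j\le2\nu_v^0$, and $16\sqrt2<23$.
\end{proof}

The factor $\nu_v^0$ in $\zeta_v$ is the reason for making $g$ constant near one. We will charge it to the LP cost, which keeps the depth $j_0$ independent of $c$.

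\begin{lemma}\label{lem:pair}
A pair that is not short, or lies inside a core, is separated with probability at most $\alpha x_{uv}$. For $(v,u)\in\mathcal O$, put $\lambda=\lambda_{u,v}+\lambda_{v,u}$. The separation probability is then at most
\begin{equation}\label{eq:pair}
 \alpha\Big(x_{uv}+\lambda+\sqrt{\gamma^{j+2}_{v,u}}\Big)+4\zeta_u+4\zeta_v ,
\end{equation}
and
\begin{equation}\label{eq:variance}
 \nu_v^0\le2\Big(x_{uv}+\lambda+\sqrt{\gamma^0_{v,u}}\Big).
\end{equation}
\end{lemma}
\begin{proof}
If $uv$ is not short, then $\alpha x_{uv}\ge1$. If $u,v$ lie in a core $Q$, then $z_u$ and $z_v$ are supported on the single label $Q$, and $\E\min\{z_u(Q),z_v(Q)\}\ge y_{uv}$. Lemmas~\ref{lem:first} and~\ref{lem:state} give the first claim.

Let $(v,u)\in\mathcal O$. By the definition of $\lambda$,
\begin{equation}\label{eq:same}
 \E\langle\chi_u,\chi_v\rangle\ge y_{uv}-\lambda .
\end{equation}

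\emph{A common exploration.} Let $E$ be the event that some label is visible to both $u$ and $v$. The exploration $\calF_v^{j+2}$ determines the labels $R$ visible to $v$. For each of them it determines $\calG_R^j$, and hence whether $R$ is visible to $u$. So it determines $E$. By symmetry, so does $\calF_u^{j+2}$. On $E$, Lemma~\ref{lem:nest} applied to a common visible label $R$ gives
\[
 \calF_u^j\subseteq\calG_R^j\subseteq\calF_v^{j+2}\subseteq\calG_R^{j+2}\subseteq\calF_u^{j+4}.
\]
On $E$, let $\xi=\E[\chi_u\mid\calF_v^{j+2}]$ and $\eta=Z_v^{j+2}$. Off $E$, let $\xi=Z_u^j$ and $\eta=Z_v^j$. Lemma~\ref{lem:stable} gives $\E\dist(Z_u^j,\xi)\le\zeta_u$ and $\E\dist(Z_v^j,\eta)\le\zeta_v$.

For $w\in\{u,v\}$, it also gives $\E\dist(Z_w^j,z_w)\le\zeta_w$. To see this, take $\calT_R=\calG_R^j$ and let $E_R$ be the event that $R$ is visible to $w$. Off $E_R$, both vectors vanish at $R$. Together with Lemma~\ref{lem:state}, these bounds give
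\[
 \E\,\Psi(z_u,z_v)\le\alpha\bigl(1-\E[\ind_E\,\kappa(\xi,\eta)]\bigr)+4\zeta_u+4\zeta_v .
\]
By Lemma~\ref{lem:first} and~\eqref{eq:same}, inequality~\eqref{eq:pair} follows once we show
\begin{equation}\label{eq:kappa}
 \E[\ind_E\,\kappa(\xi,\eta)]\ge\E\langle\chi_u,\chi_v\rangle-\sqrt{\gamma^{j+2}_{v,u}} .
\end{equation}
Note that $\langle\chi_u,\chi_v\rangle$ and $\langle\chi_u,Z_v^{j+2}\rangle$ both vanish off $E$.

\emph{One endpoint lies in a core $Q$.} Here $\langle\chi_u,\chi_v\rangle=\chi_u(Q)\chi_v(Q)$. On $E$, its expectation given $\calF_v^{j+2}$ is at most $\min\{\xi_Q,\eta_Q\}\le\kappa(\xi,\eta)$, proving~\eqref{eq:kappa}. The variance $\nu_v^0$ is at most the mean squared distance from $\chi_v$ to the unit vector at $Q$. Thus $\nu_v^0\le2\Prob[\chi_v(Q)=0]\le2(x_{uv}+\lambda)$.

\emph{Both endpoints are free.} Lemma~\ref{lem:state} gives
\[
 \E[\ind_E\,\kappa(\xi,\eta)]\ge\E[\ind_E\langle\xi,\eta\rangle]=\E\langle\chi_u,Z_v^{j+2}\rangle .
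\]
The coordinates of $\chi_u$ at labels visible to $v$ are determined by $\calF_v^{j+2}$ and $\ell(u)$. Since $\|\chi_u\|_2\le1$,
\[
 \E\langle\chi_u,\chi_v-Z_v^{j+2}\rangle
 =\E\bigl\langle\chi_u,\ \E[\chi_v\mid\calF_v^{j+2},\ell(u)]-Z_v^{j+2}\bigr\rangle\le\sqrt{\gamma^{j+2}_{v,u}} .
\]
This proves~\eqref{eq:kappa}. For~\eqref{eq:variance}, let $\iota$ be the indicator vector of $\ell(u)$, equal to zero if $\ell(u)=\bot$. It is determined by $\ell(u)$ and dominates $\chi_u$. The same calculation gives
\[
 \E\max_RZ_v^0(R)\ge\E\langle\iota,Z_v^0\rangle\ge\E\langle\iota,\chi_v\rangle-\sqrt{\gamma^0_{v,u}}\ge y_{uv}-\lambda-\sqrt{\gamma^0_{v,u}} .
\]
Finally, $\nu_v^0\le\E[1-\max_RZ_v^0(R)^2]\le2\,\E[1-\max_RZ_v^0(R)]$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Figure~\ref{fig:outline}. Its output is feasible by Lemma~\ref{lem:penalties}.

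Fix the setup except for $j$. Over the $j_0$ possible values of $j$, the differences $\nu_v^j-\nu_v^{j+4}$ sum to at most $\nu_v^0$. By concavity of the square root, the average of $\zeta_v$ is at most
\[
 \frac{23a^2}{\delta\sqrt{j_0}}\,\nu_v^0\le\delta\nu_v^0 .
\]
Substitute this into~\eqref{eq:pair}, and apply~\eqref{eq:variance} at both endpoints. A pair in $\mathcal O$ is separated with overall probability at most $(\alpha+16\delta)(x_{uv}+\epsilon_{uv})$, where
\[
 \epsilon_{uv}=\E_{\mathrm s}\Big[\lambda_{u,v}+\lambda_{v,u}+\sqrt{\gamma^0_{u,v}}+\sqrt{\gamma^0_{v,u}}+\sqrt{\gamma^{j+2}_{v,u}}\Big].
\]
Sum over these pairs, taking one orientation of each. The depth $j$ is independent of the rest of the setup, so Lemma~\ref{lem:errors} applies with $i=0$ and $i=j+2$. With~\eqref{eq:parameters} and $B\le\Gamma\OPT$, it gives
\[
 \sum p_{uv}\epsilon_{uv}\le\Big(\frac{6(\rho\Lambda)^2}b+\frac{12cK\Lambda}{\sqrt\rho}\Big)B\le\delta\OPT .
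\]
Add the remaining pairs by Lemma~\ref{lem:pair}, and the penalties by Lemma~\ref{lem:penalties}. The expected cost is at most
\[
 (\alpha+16\delta)(L+\delta\OPT)\le\Big(\frac a{1-\delta}+16\delta\Big)(1+3\delta)\OPT .
\]
This is at most $(a+\varepsilon/2)\OPT$ for sufficiently small $\delta$.

Since $j_0$ depends only on $r$ and $\varepsilon$, we have $KD=(2c)^{O(1)}$. The LP and the list of candidates have size $n^{O(KD)}$, and every posterior is a ratio of LP variables. The analysis applies equally to a rational $a$ slightly above $1+\sqrt3$, so all computations can be rational. This change, and sampling with finite precision, fit within the remaining $\varepsilon/2$.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(i) Khot and Regev~\cite{kr} showed that, under the UGC, vertex cover in $r$-uniform hypergraphs is NP-hard to approximate within $r-\varepsilon$ for every $\varepsilon>0$. Take such a hypergraph with $n$ vertices and cover number $\tau\ge1$. Following~\cite{cx,cxhard}, add $t=n^3$ new vertices. Make all pairs positive with weight one, and forbid the hyperedges.

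Isolating the vertices of a minimum cover and keeping all others together is feasible, and costs at most $t\tau+n^2\le(1+1/n)t\tau$. Conversely, in a feasible partition of cost $X$, some new vertex is separated from at most $X/t$ original vertices. Its cluster contains no hyperedge, so those vertices form a cover. An $A$-approximation therefore gives a $(1+1/n)A$-approximation for vertex cover.

(ii) Chawla et al.~\cite{ckkrs} showed that, under the UGC, multicut is NP-hard to approximate within any constant. By standard scaling and rounding, the edge weights may be taken to be polynomially bounded positive integers. So for some constant $k$, deciding a 3-SAT formula of length $s$ reduces to $2A$-approximating multicut on a connected graph with $n\le s^k$ vertices and weights $w_{uv}\le s^k$.

Make every pair positive with $p_{uv}=1+n^2w_{uv}$, where $w_{uv}=0$ on nonedges, and forbid the demand pairs. A feasible partition cutting weight $X\ge1$ costs between $n^2X$ and $n^2(X+1/2)$. An $A$-approximation for this instance thus gives a $3A/2$-approximation for multicut. If the guarantee holds in expectation, repetition gives $2A$ with high probability. Here $c\le2s^{3k}$. With $\gamma=1/(4k)$, the running time $n^{O(c^\gamma)}$ is $2^{o(s)}$.
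\end{proof}

\section{Concluding remarks}

\paragraph{Rank two with finite penalties.}
The constant $1+\sqrt3$ enters only through~\eqref{eq:gh}. Bounding the penalties requires every vertex to be removed at rate at least $1/a$. Bounding separation requires that rate to be at most $a/2-1$ for a vertex with no majority label. For $a\ge3$ the two requirements are compatible. For $a=2$ the rate must be zero, which is harmless only when all penalties are hard. Whether $2+\varepsilon$ is attainable in the remaining case for every fixed $c$ is open.

\paragraph{Running time.}
Theorem~\ref{thm:hard} forces an exponential dependence on a power of $c$, but does not force $c$ into the exponent of $n$. The rounding reads only a small part of the Sherali--Adams solution. It would be interesting to achieve time $f(r,c,\varepsilon)\operatorname{poly}(|I|)$.

\begin{thebibliography}{99}\small

\bibitem{adriaens} F.~Adriaens. CKR partitions and lower bounds for constrained correlation clustering and variants. arXiv:2608.08291, 2026.

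\bibitem{ak} S.~Azizeddin and E.~Kipouridis. Correlation clustering beyond the integrality gap of the cluster LP. arXiv:2612.40007.

\bibitem{akv} S.~Azizeddin, E.~Kipouridis, and N.~Varma. Constrained correlation clustering: Towards optimality. arXiv:2608.05700, 2026.

\bibitem{be} R.~Bar-Yehuda and S.~Even. A linear-time approximation algorithm for the weighted vertex cover problem. \emph{J. Algorithms}, 2(2), 1981.

\bibitem{brs} B.~Barak, P.~Raghavendra, and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.

\bibitem{cao24} N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, A.~Newman, and L.~Vogl. Understanding the cluster linear program for correlation clustering. In \emph{STOC}, 2024.

\bibitem{cxhard} Y.~Cao and Y.~Xu. Cluster deletion is as hard to approximate as vertex cover. arXiv:2608.04883, 2026.

\bibitem{cx} Y.~Cao and Y.~Xu. Optimal approximation for constrained correlation clustering via Repulsion. arXiv:2611.04784, 2026.

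\bibitem{ckkrs} S.~Chawla, R.~Krauthgamer, R.~Kumar, Y.~Rabani, and D.~Sivakumar. On the hardness of approximating multicut and sparsest-cut. \emph{Computational Complexity}, 15(2), 2006.

\bibitem{clln} V.~Cohen-Addad, E.~Lee, S.~Li, and A.~Newman. Handling correlated rounding error via preclustering: A 1.73-approximation for correlation clustering. In \emph{FOCS}, 2023.

\bibitem{cln} V.~Cohen-Addad, E.~Lee, and A.~Newman. Correlation clustering with Sherali--Adams. In \emph{FOCS}, 2022.

\bibitem{defi} E.~D. Demaine, D.~Emanuel, A.~Fiat, and N.~Immorlica. Correlation clustering in general weighted graphs. \emph{Theoretical Computer Science}, 361(2--3), 2006.

\bibitem{fll} C.~Fan, D.~Lee, and E.~Lee. Pseudometric-weighted correlation clustering via spectral preclustering. arXiv:2609.17403, 2026.

\bibitem{hochbaum} D.~S. Hochbaum. Approximation algorithms for the set covering and vertex cover problems. \emph{SIAM J. Computing}, 11(3), 1982.

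\bibitem{jkmm} J.~Jafarov, S.~Kalhan, K.~Makarychev, and Y.~Makarychev. Correlation clustering with asymmetric classification errors. In \emph{ICML}, 2020.

\bibitem{kr} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. \emph{J. Computer and System Sciences}, 74(3), 2008.

\bibitem{kim} S.~Kim, S.~Nowozin, P.~Kohli, and C.~D. Yoo. Higher-order correlation clustering for image segmentation. In \emph{NIPS}, 2011.

\bibitem{kt} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields. \emph{J. ACM}, 49(5), 2002.

\bibitem{openai} OpenAI. The Unique Games Theorem. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{rt} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.

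\bibitem{sa} H.~D. Sherali and W.~P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM J. Discrete Mathematics}, 3(3), 1990.

\bibitem{vzw} A.~van Zuylen and D.~P. Williamson. Deterministic pivoting algorithms for constrained ranking and clustering problems. \emph{Mathematics of Operations Research}, 34(3), 2009.

\end{thebibliography}
\end{document}
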